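\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Stability Criterion for the $(1+N)$-Vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider relative equilibria of one point vortex of circulation $1$ and $N$
point vortices of small circulation $\varepsilon$. Barry, Hall and Wayne showed
that a nondegenerate critical point of a certain limit potential continues to
such an equilibrium. They also showed that the equilibrium is linearly stable
exactly when the critical point is a minimum, if $\varepsilon>0$, or a maximum,
if $\varepsilon<0$. We give a short, self-contained proof of both statements.
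The characteristic polynomial of the linearization is exactly
$\det(\lambda^2I+\varepsilon S)$, where $S$ is an explicit singular Hermitian
matrix that converges to twice the Hessian of the potential. The criterion then
follows from continuity of eigenvalues, for both signs of $\varepsilon$ at once.
\end{abstract}

\section{Introduction}\label{sect:1}

The $n$-vortex problem models a planar ideal fluid whose vorticity is
concentrated at $n$ points, see \cite{Newton}. Its simplest solutions are the
\textit{relative equilibria}, in which the vortices move as a rigid body.

This paper concerns relative equilibria with one vortex of circulation $1$ and
$N$ vortices of circulation $\varepsilon$. Barry, Hall and Wayne \cite{BHW},
building on work of Hall \cite{Hall} and Moeckel \cite{Moeckel} in celestial
mechanics, found that the limit $\varepsilon\to0$ is governed by a potential $V$
depending on $N$ angles. Their main result, Theorem 2 of \cite{BHW}, decides
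linear stability from the Hessian of $V$. We reprove it, together with the
continuation theorem that accompanies it.

The proof in \cite{BHW} expands the linearized equations in $\varepsilon$ and
estimates a determinant on a shrinking annulus. This locates the eigenvalues to
leading order, which does not show that they lie on the imaginary axis. A second
step therefore estimates the eigenvectors and applies a lemma of Moeckel on
their skew inner products. Barry and Hoyer-Leitzel \cite{BHL} follow the same
two steps in their extension to unequal weak circulations. Here one exact
identity replaces both steps. We need no expansion of the linearization, no rate
of convergence, no eigenvector estimates and no symplectic stability criterion.
Beyond differentiation and matrix algebra, the stability proof uses only that
the eigenvalues of a Hermitian matrix are real and vary continuously.

The algebra behind the identity has precedents. Aref \cite{Aref08,Aref09}
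treated the linearization in complex form, and for identical vortices he reduced
it to a Hermitian eigenvalue problem. Roberts \cite{Roberts} showed that its
eigenvalues satisfy $\lambda^2=\mu^2-\omega^2$, where $\omega$ is the rotation
rate and $\mu$ is an eigenvalue of the circulation-weighted Hessian of the
Hamiltonian. When all circulations have one sign, $\mu$ is real, and he deduced
that stability is equivalent to nondegenerate minimality of the Hamiltonian at
fixed angular impulse. That theorem does not involve $V$ and does not cover
$\varepsilon<0$. For mixed signs $\mu$ need not be real, see
\cite{Roberts,HPX}. Our contribution is to combine this algebra with coordinates
in which the sign of $\varepsilon$ is immaterial and the Hessian of $V$ can be
read off. They are the logarithms of the vortex analogue of Radau's coordinates
\cite{Radau} in celestial mechanics.

Section \ref{sect:2} writes the equations of motion in these coordinates, and
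Section \ref{sect:3} proves the two theorems. Section \ref{sect:4}, which is not
needed for the proofs, checks the identity against the known stability interval
of the centered $N$-gon.

\section{Relative Equilibria}\label{sect:2}

Let $N\geq2$. Vortices at distinct points $q_0,\dots,q_N\in\mathbb{C}$, with
circulations $\Gamma_0=1$ and $\Gamma_1=\dots=\Gamma_N=\varepsilon>-1/N$, move
according to
\begin{equation}\label{eqn:vortex}
\dot q_j=i\sum_{k\neq j}\frac{\Gamma_k}{\bar q_j-\bar q_k}.
\end{equation}
The center of vorticity is conserved, and we place it at the origin. Then
$q_0=-\varepsilon(q_1+\dots+q_N)$, and (\ref{eqn:vortex}) becomes a
\textit{reduced system} for $q=(q_1,\dots,q_N)\in\mathbb{C}^N$.

\begin{definition}\label{defn:1}
A configuration $q$ is a \textup{relative equilibrium} with rotation rate
$\omega\in\mathbb{R}$ if $e^{i\omega t}q$ solves the reduced system. A
\textup{relative equilibrium of the $(1+N)$-vortex problem} is a vector with
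distinct nonzero entries which is the limit of relative equilibria
$q^\varepsilon$ along a sequence of nonzero $\varepsilon\to0$.
\end{definition}

For angles $\theta_1,\dots,\theta_N$ that are distinct modulo $2\pi$, the
potential of \cite{BHW} is
\begin{equation}\label{eqn:V}
V(\theta)=-\sum_{j<k}\Big(\cos(\theta_j-\theta_k)
+\tfrac12\log\big(2-2\cos(\theta_j-\theta_k)\big)\Big).
\end{equation}
Here and below, indices run from $1$ to $N$ unless stated otherwise. We write
$e^{i\theta}=(e^{i\theta_1},\dots,e^{i\theta_N})$ and $v_0=(1,\dots,1)^T$.

\begin{remark}\label{rmk:1}
Since $V$ is constant in the direction $v_0$, we have $V_{\theta\theta}v_0=0$. A
critical point is called \textup{nondegenerate} if the other $N-1$ eigenvalues
of $V_{\theta\theta}$ are nonzero. By the second derivative test on $v_0^\perp$,
such a point is a local minimum (maximum) if and only if these eigenvalues are
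all positive (negative).
\end{remark}

We now choose coordinates. With $E=v_0v_0^T$, the differences $q_j-q_0$ are the
entries of $(I+\varepsilon E)q$. We use the square root of this matrix,
\[
P=I+\varepsilon\kappa E,\qquad \kappa=\frac{1}{1+\sqrt{1+N\varepsilon}}.
\]
Indeed, $P$ is the identity on $v_0^\perp$ and multiplies $v_0$ by
$\sqrt{1+N\varepsilon}$, so $P^2=I+\varepsilon E$. Put
\[
z=Pq,\qquad z_j=e^{\zeta_j},\qquad r_j=|z_j|,\qquad \sigma=z_1+\dots+z_N.
\]
Since $P\to I$, the vectors $z$ and $q$ have the same limits as
$\varepsilon\to0$. On the open set where the $z_j$ are distinct and
$|\varepsilon\kappa\sigma|<|z_j|$ for all $j$, define
\begin{equation}\label{eqn:W}
W(\zeta,\varepsilon)=\sum_j\frac1\varepsilon
\log\Big(1+\varepsilon\kappa\frac{\sigma}{z_j}\Big)+\sum_{j<k}\log(z_j-z_k).
\end{equation}
The terms of the first sum are defined by their power series, so $W$ is
holomorphic in $\zeta$ and jointly analytic in $(\zeta,\varepsilon)$, including
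at $\varepsilon=0$. In the second sum we take any local branches. This choice
affects neither $\Re W$ nor the complex derivatives $W_\zeta=(W_j)$ and
$W_{\zeta\zeta}=(W_{jk})$.

\begin{lemma}\label{lma:1}
In a frame rotating at rate $\omega$, the reduced system is
\begin{equation}\label{eqn:motion}
r_j^2\,\dot\zeta_j=i\big(1+\varepsilon\overline{W_j}-\omega r_j^2\big).
\end{equation}
Moreover,
\begin{gather}
\sum_jW_j=\binom N2,\qquad W_{\zeta\zeta}\,v_0=0,\label{eqn:sym}\\
\Im W_\zeta(i\theta,0)=V_\theta(\theta),\qquad
\Re W_{\zeta\zeta}(i\theta,0)=V_{\theta\theta}(\theta).\label{eqn:WV}
\end{gather}
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $\zeta+cv_0$ multiplies $z$ by $e^c$, and so adds
$\binom N2c$ to $W$. Differentiating in $c$, and then in $\zeta$, gives
(\ref{eqn:sym}).

Let $U(w)=\sum_j\log w_j+\varepsilon\sum_{j<k}\log(w_j-w_k)$, and let $\nabla$
denote the vector of complex partial derivatives. Since $q_j-q_0=(Pz)_j$, the
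reduced system reads $\dot q=i\,\overline{(\nabla U)(Pz)}$. As $P$ is real and
symmetric, the chain rule gives
\[
\dot z=P\dot q=i\,\overline{\nabla_z\big(U(Pz)\big)}.
\]
Now $(Pz)_j=z_j+\varepsilon\kappa\sigma$, so
$U(Pz)=\sum_j\zeta_j+\varepsilon W$ up to a constant. Multiplying the $j$th
equation by $\bar z_j$ and using $z_j\partial_{z_j}=\partial_{\zeta_j}$, we get
$r_j^2\dot\zeta_j=i(1+\varepsilon\overline{W_j})$. Passing to the rotating frame
replaces $\zeta$ by $\zeta+i\omega tv_0$, which changes neither $r_j$ nor $W_j$.
This proves (\ref{eqn:motion}).

Finally, $\kappa=\frac12$ at $\varepsilon=0$, so
\[
\Re W(i\theta,0)=\frac12\sum_{j,k}\cos(\theta_k-\theta_j)
+\sum_{j<k}\log|e^{i\theta_j}-e^{i\theta_k}|=\frac N2-V(\theta).
\]
Differentiating once and twice in $\theta$ gives (\ref{eqn:WV}).
\end{proof}

By (\ref{eqn:motion}), the relative equilibria in the domain of $W$ are the
solutions of
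\begin{equation}\label{eqn:RE}
\omega r_j^2=1+\varepsilon W_j(\zeta,\varepsilon),\qquad j=1,\dots,N.
\end{equation}

\begin{remark}\label{rmk:2}
Along a sequence as in Definition \ref{defn:1} with $\omega=1$, the $W_j$ are
bounded. The real and imaginary parts of (\ref{eqn:RE}) then give
$r_j^2=1+\mathcal{O}(\varepsilon)$ and $\Im W_\zeta=0$. By (\ref{eqn:WV}), the
limit is $e^{i\phi}$ for a critical point $\phi$ of $V$. This recovers the
necessary conditions in Lemmas 1 and 2 of \cite{BHW}.
\end{remark}

\section{Linear Stability}\label{sect:3}

A relative equilibrium is a fixed point of the reduced system in the rotating
frame. Let $M$ be the $2N\times2N$ matrix of the linearization there. A change
of coordinates replaces $M$ by a similar matrix, so we may compute it from
(\ref{eqn:motion}). Rotation and scaling force two eigenvalues of $M$ to vanish.
As in \cite{BHW}, the equilibrium is called \textit{nondegenerate} if the other
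$2N-2$ eigenvalues are nonzero, and \textit{linearly stable} if they are nonzero
and purely imaginary.

We first construct the equilibria whose stability is in question.

\begin{theorem}\label{thm:1}
Let $\phi$ be a nondegenerate critical point of $V$. For all small
$\varepsilon$ there is a relative equilibrium $q^\varepsilon$ with $\omega=1$,
depending analytically on $\varepsilon$, such that $q^0=e^{i\phi}$. In
particular, $e^{i\phi}$ is a relative equilibrium of the $(1+N)$-vortex problem.
\end{theorem}

\begin{proof}
Write $\zeta=\rho+i\theta$ with $\rho\in\mathbb{R}^N$ and
$\theta\in\phi+v_0^\perp$. Equation (\ref{eqn:RE}) holds with $\omega=1$ at
every zero of
\[
F(\rho,\theta,\varepsilon)=
\Big(\big(e^{2\rho_j}-1-\varepsilon\Re W_j\big)_{j=1}^N,\ \Im W_\zeta\Big).
\]
By (\ref{eqn:sym}), $F$ takes values in $\mathbb{R}^N\times v_0^\perp$. By
(\ref{eqn:WV}), it vanishes at $(0,\phi,0)$, where its derivative in
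$(\rho,\theta)$ is
\[
\begin{pmatrix}2I&0\\ *&V_{\theta\theta}(\phi)\end{pmatrix}.
\]
This map is invertible on $\mathbb{R}^N\times v_0^\perp$. The Implicit Function
Theorem gives an analytic solution $\zeta(\varepsilon)$ with $\zeta(0)=i\phi$,
and we take $q^\varepsilon=P^{-1}z$.
\end{proof}

The stability theorem rests on the following exact formula.

\begin{lemma}\label{lma:2}
At a solution of (\ref{eqn:RE}), define $N\times N$ matrices $B$ and $S$ by
\[
B_{jk}=\frac{W_{jk}}{r_jr_k},\qquad S=\omega(B+\bar B)-\varepsilon\bar BB.
\]
Then $S$ is Hermitian and singular, and
\begin{equation}\label{eqn:char}
\det(\lambda I-M)=\det(\lambda^2I+\varepsilon S).
\end{equation}
\end{lemma}

\begin{proof}
Since $B$ is symmetric, $\bar B$ is its adjoint, so $S$ is Hermitian. The real
vector $r=(r_1,\dots,r_N)^T$ satisfies $Br=0$ by (\ref{eqn:sym}). Hence
$\bar Br=0$ and $Sr=0$.

Perturb $\zeta_j$ by $\xi_j/r_j$, where $r_j$ is held at its equilibrium value.
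To first order, $|z_j|^2=e^{\zeta_j+\bar\zeta_j}$ changes by
$r_j(\xi_j+\bar\xi_j)$, the function $W_j$ changes by $r_j(B\xi)_j$, and the
left side of (\ref{eqn:motion}) is $r_j\dot\xi_j$. The linearized equation is
therefore
\[
\dot\xi=-i(\omega\xi+\bar T\bar\xi),\qquad T=\omega I-\varepsilon B.
\]
In the variables $(\xi,\bar\xi)$ its matrix is
\begin{equation}\label{eqn:M}
M=\begin{pmatrix}-i\omega I&-i\bar T\\ iT&i\omega I\end{pmatrix}.
\end{equation}
The diagonal blocks are scalar, so block elimination gives
\[
\det(\lambda I-M)=\det\big((\lambda^2+\omega^2)I-\bar TT\big).
\]
Since $\bar TT=\omega^2I-\varepsilon S$, this is (\ref{eqn:char}).
\end{proof}

\begin{theorem}\label{thm:2}
Let $\phi$ be a nondegenerate critical point of $V$, and let $q^\varepsilon$ be
any relative equilibria that converge to $e^{i\phi}$ along a sequence of nonzero
$\varepsilon\to0$. For all sufficiently small $|\varepsilon|$ in the sequence,
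$q^\varepsilon$ is nondegenerate, and
\begin{enumerate}
\item[(a)] if $\varepsilon>0$, it is linearly stable if and only if $\phi$ is a
local minimum of $V$;
\item[(b)] if $\varepsilon<0$, it is linearly stable if and only if $\phi$ is a
local maximum of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $z=Pq^\varepsilon\to e^{i\phi}$, we may take $\zeta\to i\phi$. Then
$r_j\to1$, and $\omega\to1$ by (\ref{eqn:RE}). Hence
$B\to W_{\zeta\zeta}(i\phi,0)$, and (\ref{eqn:WV}) gives
\[
S\to2V_{\theta\theta}(\phi).
\]
Let $\nu_1,\dots,\nu_{N-1}$ be the nonzero eigenvalues of
$V_{\theta\theta}(\phi)$, listed with multiplicity. By continuity, the Hermitian
matrix $S$ has $N-1$ real eigenvalues $s_j\to2\nu_j$. For small $|\varepsilon|$,
each $s_j$ is nonzero and has the sign of $\nu_j$. The remaining eigenvalue is
then $0$, because $S$ is singular. By (\ref{eqn:char}),
\begin{equation}\label{eqn:factor}
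\det(\lambda I-M)=\lambda^2\prod_{j=1}^{N-1}(\lambda^2+\varepsilon s_j).
\end{equation}
Thus $q^\varepsilon$ is nondegenerate, and it is linearly stable if and only if
$\varepsilon\nu_j>0$ for every $j$. By Remark \ref{rmk:1}, this proves (a)
and~(b).
\end{proof}

\begin{remark}\label{rmk:3}
The proof gives somewhat more. By (\ref{eqn:factor}), the unstable eigenvalues
are real, and there is exactly one for each $j$ with $\varepsilon\nu_j<0$.
Squaring (\ref{eqn:M}) gives $M^2=-\varepsilon\operatorname{diag}(S,\bar S)$,
which is diagonalizable, so the nonzero eigenvalues of $M$ have no nontrivial
Jordan blocks. Theorem \ref{thm:2} therefore also holds with the stricter
definition of linear stability used in \cite{BHL,Roberts}.
\end{remark}

\begin{remark}\label{rmk:4}
The angular impulse is $\sum_{j=0}^N\Gamma_j|q_j|^2=\varepsilon\sum_j|z_j|^2$.
Once the center of vorticity is fixed at the origin, this form is definite for
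both signs of $\varepsilon$. This explains why a Hermitian matrix appears even
when the circulations have mixed signs.
\end{remark}

\section{Results for the $N$-gon}\label{sect:4}

Because Lemma \ref{lma:2} is exact, it can be tested away from the limit. Let
$N\geq4$ and $z_j=e^{i\theta_j}$ with $\theta_j=2\pi j/N$. Then $\sigma=0$, so
$q=z$ and $W$ is defined near this point for every $\varepsilon>-1/N$. The $W_j$
are equal by cyclic symmetry. Hence (\ref{eqn:sym}) and (\ref{eqn:RE}) show that
$z$ is a relative equilibrium with $\omega=1+\varepsilon(N-1)/2$.

The sums $\sigma$, $\sum_jz_j^{-1}$ and $\sum_jz_j^{-2}$ all vanish at the
$N$-gon, so the first sum in (\ref{eqn:W}) agrees to second order with
$\kappa\sigma\sum_jz_j^{-1}$. It follows that
\[
B_{jk}=-2\kappa\cos(\theta_j-\theta_k)-\frac1{2-2\cos(\theta_j-\theta_k)},
\qquad j\neq k.
\]
Thus $B$ is a real symmetric circulant matrix with zero row sums. Its
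eigenvalues on $v_0^\perp$ are, for $1\leq m\leq N-1$,
\begin{align*}
b_m&=\sum_{k=1}^{N-1}\Big(2\kappa\cos\theta_k+\frac1{2-2\cos\theta_k}\Big)
(1-\cos m\theta_k)\\
&=\frac{m(N-m)}2-
\begin{cases}\kappa N,&m=1\text{ or }N-1,\\0,&\text{otherwise.}\end{cases}
\end{align*}
Here we used $(1-\cos m\alpha)/(1-\cos\alpha)=|\sum_{l=0}^{m-1}e^{il\alpha}|^2$
and orthogonality of the discrete Fourier modes. Since
$S=2\omega B-\varepsilon B^2$, the nontrivial eigenvalues of $M$ are given by
\[
\lambda^2=-\varepsilon b_m(2\omega-\varepsilon b_m).
\]
As $\varepsilon\to0$ we have $b_1\to-\frac12$, while $b_2=N-2$. The $N$-gon is
therefore unstable for small $\varepsilon$ of either sign, as found in
\cite{BHW}. For arbitrary $\varepsilon=1/p>0$, it is linearly stable if and only
if $0<b_m<2p+N-1$ for all $m$, that is,
\[
\frac14\Big\lfloor\frac{N^2}4\Big\rfloor-\frac{N-1}2<p<\frac{(N-1)^2}4.
\]
This is the stability interval of Cabral and Schmidt \cite{CS}.

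\section{Conclusions}

In the coordinates $\zeta$, the problem with one strong vortex is described by a
single holomorphic function $W$. At $\varepsilon=0$ and with the weak vortices
on the unit circle, its real part is $-V$ up to a constant. The gradient of $W$
gives the continuation theorem through one use of the Implicit Function Theorem.
The Hessian of $W$ gives a Hermitian matrix that determines the whole spectrum,
and the stability criterion of Barry, Hall and Wayne is read from its limit.

\end{document}
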